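\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mbelly}{M_{\mathrm{belly}}}
\newcommand{\Mback}{M_{\mathrm{back}}}

\title{Tiling with Two Connected Polyominoes is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can decide, given a simply connected polyomino $P$, whether the plane can be tiled by congruent copies of $P$ and of one fixed polyomino with nine cells. In particular, tiling with two connected polyominoes is undecidable, which answers a question of Demaine and Langerman. The best previous bound for connected polyominoes was three tiles.

The main step is to show that tiling with a single rectangle is undecidable when there are edge-to-edge matching rules.
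\end{abstract}

\tableofcontents

\section{Introduction}

A set of prototiles \emph{tiles the plane} if the plane can be covered by congruent copies of them with disjoint interiors. Throughout this paper, copies may be translated, rotated and reflected. Berger \cite{Berger} proved that tileability is undecidable for Wang tiles, and Golomb \cite{Golomb} transferred this to polyominoes. Both results need unboundedly many prototiles, and much work has gone into finding out how few are enough.

Ollinger \cite{Ollinger} proved undecidability for five polyominoes. Demaine and Langerman \cite{DL3} reached three polygons, and Stade \cite{Stade} reached two. Stade's tiles use the hexagonal grid in an essential way. On the square grid the record is three connected polyominoes \cite{Kim,Stade}.

Smaller numbers are known for disconnected tiles. Two polyominoes suffice if one is disconnected \cite{MIT}, two disconnected tiles suffice under translations \cite{YangShen}, and a single disconnected polyomino suffices under rotations \cite{DL1}. In the last of these papers, Demaine and Langerman ask what happens for one connected polyomino and for two.

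We settle the case of two, and one of the two tiles does not even depend on the input. Let $U$ be the polyomino obtained from a $5\times2$ rectangle by deleting the middle cell of one long row:
\[
U=\begin{matrix}
\blacksquare\,\blacksquare\,\phantom{\blacksquare}\,\blacksquare\,\blacksquare\\[-4pt]
\blacksquare\,\blacksquare\,\blacksquare\,\blacksquare\,\blacksquare
\end{matrix}
\]

\begin{theorem}\label{thm:main}
It is undecidable whether a given simply connected polyomino $P$, together with $U$, tiles the plane.
\end{theorem}

Every polyomino with at most six cells tiles the plane by itself (see \cite{Rhoads}), so the nine cells of $U$ could not be reduced below seven.

Theorem~\ref{thm:main} comes from a result about one tile. Here \emph{edge-to-edge matching rules} specify which unit edges of two copies of a polyomino may coincide. The answer for a pair of edges may depend on whether one copy is reflected relative to the other.

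\begin{theorem}\label{thm:bar}
It is undecidable whether a given rectangle with edge-to-edge matching rules tiles the plane.
\end{theorem}

With matching rules, undecidability was known for one polyhex \cite{Stade} and for two polyominoes \cite{Kim,Stade}. Table~\ref{tab} summarizes the situation. We also obtain the following.

\begin{corollary}\label{cor:aperiodic}
There is a simply connected polyomino $P$ such that $P$ and $U$ tile the plane, but no such tiling is invariant under a nonzero translation.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{|cc|c|c|}
\hline
Prototiles & Matching rules & Previous best & This paper\\
\hline
Connected polyominoes & No & $3$ \cite{Kim,Stade} & $2$, one of them fixed\\
Connected polyominoes & Yes & $2$ \cite{Kim,Stade} & $1$\\
\hline
\end{tabular}
\caption{Numbers of prototiles for which tiling by congruent copies is undecidable.}
\label{tab}
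\end{table}

\paragraph{Relation to earlier constructions.}
The overall plan is Stade's \cite{Stade}. Long thin tiles form a weave of blocks and gaps, the rows of the weave cycle through states, and information is stored in the offsets between blocks. The idea of enforcing matching rules with a small ``staple'' tile comes from \cite{DL3,Stade}.

The difficulty on the square grid is that a full stack of rectangles is a square. Such squares can form a periodic basket weave, using the same kinds of contact as the intended pattern. We exclude the basket weave by a parity argument. This removes the freedom that Stade uses to send information across a gap, and we recover that freedom by letting pairs of tiles be reflected. In turn, one side of the tile must now be able to touch its own mirror image, so it cannot carry any bumps. We therefore design rules that never restrict how this side touches itself. We also give a new and short encoding of Wang tiles, in which each offset names a pair of adjacent tiles.

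The only outside result used in the proofs is Berger's \cite{Berger}: it is undecidable whether a finite set of Wang tiles tiles $\Z^2$, and some sets tile $\Z^2$ but never with a nonzero period. We prove Theorem~\ref{thm:bar} in Section~\ref{sec:bar}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:aperiodic} in Section~\ref{sec:staple}.

Our construction needs reflections. We do not settle the two-polyomino problem with reflections forbidden, or the problem for a single connected polyomino.

\section{Monotiling by a rectangle with matching rules is undecidable}\label{sec:bar}

\subsection{Bars and contacts}

Let $n\ge3$ be odd and let $\ell=4n$. The \emph{reference bar} is the rectangle $[0,\ell]\times[0,4]$. Its lower side is the \emph{belly}, its upper side is the \emph{back}, and its two short sides are the \emph{tips}. The \emph{position} of a point on the belly or back is its first coordinate.

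A \emph{bar} is the image of the reference bar under an isometry, with these names and positions carried along. Two bars have the \emph{same handedness} if the isometry from one to the other preserves orientation. Two bars in a tiling are in \emph{contact} if they share a segment of positive length.

The rules depend on three finite sets of integers, none of which contains a multiple of $4$. These are a set $O\subset(-\ell,\ell)$ of \emph{offsets} and two sets $\Mbelly,\Mback\subset(0,\ell-4)$ of \emph{marks}. The allowed contacts are:
\begin{enumerate}
\item Any contact between two bellies.
\item Two backs coincide entirely, and the bars have the same handedness.
\item The belly of one bar meets the back of another. In the coordinates of the first bar, the second is its translate by $(\delta,-4)$ for some $\delta\in O$.
\item A tip covers the positions $[p,p+4]\subseteq[0,\ell]$ of a back, $p$ is a multiple of $4$, and the bars have the same handedness. We call such a tip \emph{flush}.
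\item A tip covers the positions $[p,p+4]\subseteq[0,\ell]$ of a back or a belly, and $p$ is an integer that is not a multiple of $4$. We call such a tip \emph{skew}. On a belly with $p\in\Mbelly$, the bars must have the same handedness. On a back with $p\in\Mback$, they must have opposite handedness.
\end{enumerate}
A tiling by bars is \emph{legal} if all its contacts are allowed. We do not assume that a legal tiling lies on the integer grid.

For tilings that do lie on the grid, these are edge-to-edge matching rules. Indeed, the relative placement of two bars is determined by one pair of coinciding unit edges together with the relative handedness.

\subsection{The weave pattern}

Fix a legal tiling. We may assume that every bar is horizontal or vertical. By the rules, every tip lies within a long side of a perpendicular bar.

A \emph{stack} is a maximal sequence of bars in which consecutive bars share an entire long side. A stack has two \emph{outer sides}, which are long sides of its first and last bars, and two \emph{ends}, which are made of tips. Since $0\notin O$, backs meet backs and bellies meet bellies inside a stack. So the two outer sides are of the same kind exactly when the number of bars is even.

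Each end of a stack lies within a single long side. Otherwise two consecutive tips would lie on different bars, and those bars would meet tip to tip. So a stack has at most $n$ bars. We call it a \emph{block} if it has exactly $n$ bars, and a \emph{gap} if it has fewer. Since $n$ is odd, the outer sides of a block are one back and one belly.

\begin{lemma}\label{lem:stacks}
In a legal tiling:
\begin{enumerate}
\item[(a)] All tips of a block are flush, and all tips of a gap are skew.
\item[(b)] Each outer side of a gap is a back, and it coincides with an end of a block.
\item[(c)] Each end of a block coincides with an outer side of a gap.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an end of a stack, lying in a long side of a bar $Y$. Call an endpoint of this end an \emph{open corner} if it lies in the interior of that side of $Y$.

At an open corner, let $X$ be the outermost bar of the stack, and let $Z$ be the bar that fills the right angle between $X$ and $Y$. If $Z$ were parallel to $X$, it would share an entire long side with $X$, contradicting the maximality of the stack. So $Z$ is parallel to $Y$. A tip of $Z$ then lies at one extremity of the outer side of $X$. This tip is flush, so the outer side of $X$ is a back.

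Also, $Z$ and $Y$ share a proper part of a long side. If that side of $Y$ is a back, the contact must be of type 3. The position of the open corner on $Y$ is then not a multiple of $4$.

Flush tips lie only on backs, and their endpoints are at multiples of $4$. So an end with a flush tip has no open corner, and its stack is a block. Conversely, an end of a block covers an entire long side, so its tips are flush. This proves (a).

The tips of a gap are skew, so both endpoints of each of its ends are open corners. At each one, the bar $Z$ has a flush tip on an outer side of the gap. By (a), $Z$ belongs to a block, and an end of this block is that outer side. This proves (b).

For (c), suppose that $X=[0,\ell]^2$ is a block of horizontal bars. Its right end is the back of a vertical bar, which is the leftmost bar of its stack. Suppose that this stack is a block, so that it occupies $[\ell,2\ell]\times[0,\ell]$. Its upper end is then the back of a bar $W=[\ell,2\ell]\times[\ell,\ell+4]$. The left tip of $W$ lies on a vertical bar $V$, which contains $[\ell-4,\ell]\times[\ell,\ell+4]$. Since $V$ does not overlap $X$, its lower tip lies on the top side of $X$, and this tip is flush. So the top side of $X$ is a back. By the same argument the bottom side of $X$ is a back. This is impossible, because $n$ is odd.
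\end{proof}

By rule 4, all the bars in a block have the same handedness, so consecutive bars differ by a half-turn. Call a block \emph{standard} if its top bar is a translate of the reference bar. Since $n$ is odd, this holds exactly when its bottom bar is a translate of the reference bar.

\begin{figure}[ht]
\begin{center}
\begin{minipage}{0.36\textwidth}
\begin{verbatim}
===||||====T=====||||===
====L=====||||====R=====
===||||====B=====||||===
\end{verbatim}
\end{minipage}
\end{center}
\caption{Three rows of the weave, schematically. Blocks of horizontal bars alternate with gaps of vertical bars. The blocks $T,L,R,B$ form the cell of the central gap.}
\label{fig:weave}
\end{figure}

\begin{lemma}\label{lem:weave}
After an isometry, every legal tiling has the following structure (Figure~\ref{fig:weave}).
\begin{itemize}
\item The plane is divided into horizontal rows of height $\ell$. In each row, blocks of horizontal bars alternate with gaps of vertical bars.
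\item The blocks can be indexed as $X(i,j)$ for $(i,j)\in\Z^2$, so that $X(i,j)$ touches exactly two blocks in the row below: $X(i,j+1)$ on the left and $X(i+1,j)$ on the right.
\item The gap between these two blocks has its upper end on $X(i,j)$ and its lower end on $X(i+1,j+1)$. We call these four blocks a \emph{cell}.
\item Every $X(i,j)$ with $i,j\le0$ is standard.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stacks}(b) and (c), every stack lies in an infinite row of alternating blocks and gaps, which fills a strip of width $\ell$. Make one such row horizontal.

The upper end of a gap in this row lies in the interior of a long side of a horizontal bar. This side carries skew tips, so it is an outer side of its stack, and by (b) that stack is not a gap. It is therefore a block, and it lies in a horizontal row directly above. The same holds below. So the plane is divided into rows, and each end of each gap lies in the interior of a side of a block.

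Let $X$ be a block. The gap to its right lies above a block $R$. All blocks have length $\ell$, so the left end of $R$ is strictly under $X$. The gap to the left of $R$ must then lie under $X$. The block $L$ to the left of this gap ends under $X$ and starts to the left of $X$. So $X$ touches exactly the blocks $L$ and $R$ in the row below. Symmetrically, each block touches exactly two blocks in the row above. The blocks $L$ and $R$ have a common lower neighbor, namely the block under the gap between them. This gives the indexing.

One outer side of any block is a back. So we can apply reflections that make some block standard, and then index the blocks so that this one is $X(0,0)$. The top side of a standard block is a back, and it shares a proper part of itself with each of the two upper neighbors. These contacts must be of type 3, so both upper neighbors are standard. The last claim follows by induction.
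\end{proof}

\subsection{Offsets and marks}\label{sec:parameters}

Fix a nonempty finite set $\mathcal W$ of Wang tiles. We now choose $n$, $O$, $\Mbelly$ and $\Mback$.

A \emph{label} is a triple $u=(w,\alpha,\beta)$ with $w\in\mathcal W$ and $\alpha,\beta\in\Z/3\Z$. Its \emph{state} $\sigma(u)\in\{0,1,2\}$ is $\alpha+\beta$ modulo $3$. An ordered pair of labels $(u,v)$ with $u=(w,\alpha,\beta)$ is
\begin{itemize}
\item an \emph{east pair} if $v=(w',\alpha+1,\beta)$ and $w'$ may be placed directly east of $w$;
\item a \emph{north pair} if $v=(w',\alpha,\beta+1)$ and $w'$ may be placed directly north of $w$.
\end{itemize}
In both cases $\sigma(v)\equiv\sigma(u)+1\pmod 3$.

Number the labels $1,2,\dots$, and give the $k$th label $u$ the \emph{code} $c(u)=8\cdot5^k$. By uniqueness of base $5$ expansions, a sum of at most four codes determines the labels involved, with their multiplicities. Set
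\[
K=2\max_u c(u),\qquad n=20K+1,\qquad \ell=80K+4,\qquad h=60K+2,
\]
and define
\[
\eps(u,v)=\sigma(u)-1+c(v)-c(u).
\]
Note that $|\eps(u,v)|<K$ and $2h-\ell=40K$. The offsets are
\[
O=\{h+\eps(u,v):(u,v)\text{ an east pair}\}\ \cup\ \{-h+\eps(u,v):(u,v)\text{ a north pair}\}.
\]
The offset of a pair $(u,v)$ is congruent to $1+\sigma(u)$ modulo $4$, so it is not a multiple of $4$.

An offset determines its pair. Its sign gives the kind of pair, and its residue modulo $4$ gives $\sigma(u)$. This leaves $c(v)-c(u)$, which determines $u$ and $v$ because $u\ne v$.

For $k\in\{0,1,2\}$, the $k$th \emph{zone} is the interval
\[
Z_k=[27K+10kK,\ 33K+10kK].
\]
Different zones are at distance at least $4K$. With $s$ and $k$ ranging over $\{0,1,2\}$, the marks are the integers
\begin{align*}
\Mbelly&=\bigcup_{s}\ \{p\in Z_s: p\equiv1+s \pmod 4\},\\
\Mback&=\bigcup_{s}\ \bigcup_{k\not\equiv s-1\ (\mathrm{mod}\ 3)}\{p\in Z_k: p\equiv3-s \pmod 4\}.
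\end{align*}

\subsection{Reading labels from a weave}

When two standard blocks touch, the contact is of type 3. Its offset names a pair $(u,v)$, and we say that the contact \emph{assigns} $u$ to the upper block and $v$ to the lower block. The pair is an east pair if the lower block is on the right, and a north pair if it is on the left. The next lemma shows that these assignments are consistent.

\begin{lemma}\label{lem:cell}
In a legal tiling, consider a cell of four standard blocks. For each block of the cell, its two contacts within the cell assign it the same label.
\end{lemma}

\begin{proof}
Name the blocks $T,L,R,B$ as in Figure~\ref{fig:weave}. Let the contacts $TR$, $TL$, $LB$ and $RB$ name the pairs $(t,r)$, $(t',l)$, $(l',b)$ and $(r',b')$ respectively. Put the left end of $T$ at coordinate $0$. The left ends of the other blocks are at
\begin{gather*}
x_R=h+\eps(t,r),\qquad x_L=-h+\eps(t',l),\\
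x_B=x_L+h+\eps(l',b)=x_R-h+\eps(r',b').
\end{gather*}
In particular $|x_B|<2K$. The gap runs from $x_L+\ell<21K+2$ to $x_R>59K+2$, and its width is
\begin{equation}\label{eq:width}
40K+\eps(t,r)-\eps(t',l)=40K+\eps(l',b)-\eps(r',b').
\end{equation}
This width is a multiple of $4$. Hence $t$ and $t'$ have the same state $s$, and $l'$ and $r'$ have the same state $s'$.

We first show that $s'\equiv s+1\pmod3$. A bar of the gap that occupies the horizontal interval $[p,p+4]$ has position $p$ on the belly of $T$ and position $p-x_B$ on the back of $B$. Modulo $4$ we have
\begin{equation}\label{eq:residues}
p\equiv x_R\equiv1+s,\qquad p-x_B\equiv h-\eps(r',b')\equiv3-s'.
\end{equation}
Choose such a bar with $p$ within $2$ of the center of $Z_s$. Then $p$ and $p-x_B$ both lie in $Z_s$. So $p\in\Mbelly$, and the bar has the same handedness as the bars of $T$. The bars of $B$ also have this handedness, so $p-x_B\notin\Mback$. By the definition of $\Mback$, this means that $s\equiv s'-1\pmod3$.

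Now rearrange \eqref{eq:width}. The state terms cancel, leaving
\[
c(t')+c(r)+c(l')+c(b')=c(t)+c(l)+c(r')+c(b).
\]
So the two sides involve the same multiset of labels. Modulo $3$, the labels $t,t'$ have state $s$, the labels $l,l',r,r'$ have state $s+1$, and the labels $b,b'$ have state $s+2$. Therefore $t=t'$, $b=b'$, and $\{r,l'\}=\{l,r'\}$ as multisets.

Since $(t,r)$ is an east pair and $(t,l)$ is a north pair, we have $r\ne l$. Hence $r=r'$ and $l=l'$.
\end{proof}

\subsection{Building a weave from a Wang tiling}

\begin{lemma}\label{lem:build}
If $\mathcal W$ tiles $\Z^2$, then there is a legal tiling on the integer grid.
\end{lemma}

\begin{proof}
Let $w(i,j)$ be a Wang tiling, and set $u(i,j)=(w(i,j),\,i\bmod3,\,j\bmod3)$. Define $\tau:\Z\to\Z$ by $\tau(0)=0$ and $\tau(m+1)-\tau(m)=(m\bmod3)-1$. Number the rows downward, and put a standard block $X(i,j)$ in row $i+j$ with its left end at
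\[
x(i,j)=h(i-j)+c(u(i,j))+\tau(i+j).
\]
The offset from $X(i,j)$ to $X(i+1,j)$ is $h+\eps(u(i,j),u(i+1,j))$. The offset to $X(i,j+1)$ is $-h+\eps(u(i,j),u(i,j+1))$. Both are in $O$.

It remains to fill the space between consecutive blocks of a row. Use the notation of Lemma~\ref{lem:cell} for the four blocks around this space, so that now $s'\equiv s+1\pmod3$. The space has width $40K+c(r)-c(l)$, a positive multiple of $8$. Measured along either $T$ or $B$, it starts at a position in $(19K+2,21K+2)$ and ends at a position in $(59K+2,61K+2)$.

Fill it with vertical bars $Y_1,\dots,Y_{2m}$ from left to right. The backs of the odd bars face left and the backs of the even bars face right. Each bar can still be given either handedness. Call a bar \emph{positive} if it has the handedness of the reference bar, and \emph{negative} otherwise.

Make $Y_1$ and $Y_{2m}$ positive, so that the tips of $L$ and $R$ satisfy rule 4. The positions of these two bars lie outside all the zones. The other bars form back-to-back pairs $(Y_{2k},Y_{2k+1})$. Make both bars of a pair negative if either of them has its position on $B$ in $\Mback$, and make both positive otherwise. Then all contacts inside the gap satisfy rule 1 or rule 2. By \eqref{eq:residues}, all tips of the gap are skew, and the lower tips satisfy rule 5.

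For the upper tips, suppose that a bar has its position on $T$ in $\Mbelly$. By \eqref{eq:residues} this position is in $Z_s$. The positions on $B$ of this bar and of its partner are then within $2K+4<4K$ of $Z_s$, so they are in no other zone. They are congruent to $3-s'$ modulo $4$, and $\Mback$ contains no point of $Z_s$ with this residue. So the pair is positive, as rule 5 requires.

The only other contacts are inside blocks, and these satisfy rule 1 or rule 2.
\end{proof}

\subsection{Final verification}

\begin{lemma}\label{lem:equivalence}
If there is a legal tiling, then $\mathcal W$ tiles $\Z^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:weave}, and consider a block $X(i,j)$ with $i,j\le-1$. It is the top block of one cell, the left block of another, and the bottom block of a third. All blocks in these cells are standard.

By Lemma~\ref{lem:cell}, these cells show in turn that the same label is assigned to $X(i,j)$ by its two lower contacts, by its two right contacts, and by its two upper contacts. So all four contacts assign it one label $u(i,j)$.

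Within the quadrant $i,j\le-1$, each $(u(i,j),u(i+1,j))$ is an east pair and each $(u(i,j),u(i,j+1))$ is a north pair. The first coordinates of the labels therefore form a Wang tiling of this quadrant. By compactness, $\mathcal W$ tiles $\Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bar}]
The bar and its rules can be computed from $\mathcal W$. By Lemmas~\ref{lem:build} and~\ref{lem:equivalence}, the bar has a legal tiling if and only if $\mathcal W$ tiles $\Z^2$. This holds whether or not tilings are required to lie on the grid. The claim follows from Berger's theorem.
\end{proof}

\section{Applications of Theorem~\ref{thm:bar}}\label{sec:staple}

We now replace the matching rules by geometry, using only the extra tile $U$.

\subsection{Simulating the rules geometrically}

Number the unit edges on the boundary of the reference bar $1,\dots,N$, and direct them counterclockwise. Call an edge \emph{active} if it lies on the back or on a tip.

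Given edges $e$ and $f$, there are exactly two ways to place a second bar against the reference bar so that its edge $f$ coincides with $e$. In one, the bars have the same handedness and the two edges have opposite directions. In the other, the bars have opposite handedness and the directions agree.

No allowed contact matches an active edge with itself. Indeed, tips never meet tips, and rule 2 matches the $k$th edge of one back with the $(\ell+1-k)$th edge of the other, where $\ell$ is even.

Let $G_j=10\cdot5^j$ for $1\le j\le2N$, and scale the bar by the odd integer $M=10G_{2N}+1$. Each edge becomes a segment of length $M$. Its \emph{sites} are the points at signed distances $\pm G_j$ from its midpoint. We will use the following fact, which follows by comparing powers of $5$:
\begin{equation}\label{eq:sites}
\text{the only two sites of an edge at distance $2G_j$ are $+G_j$ and $-G_j$.}
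\end{equation}

We make two kinds of modification at a site.
\begin{itemize}
\item A \emph{bump} is a copy of $U$ added outside the rectangle, with its row of five cells lying along the edge and centered on the site.
\item A \emph{dent} is a copy of $U$ removed from inside the rectangle, again with its row of five cells lying along the edge and centered on the site.
\end{itemize}
The missing cell of a copy of $U$ is its \emph{notch}. The notch of a dent remains part of the tile, and we call it a \emph{finger}.

The tile $P$ is obtained by making the following modifications for each active edge $e$.
\begin{itemize}
\item The edge $e$ gets bumps at $+G_{2e-1}$, $-G_{2e-1}$ and $+G_{2e}$.
\item Every edge $f\ne e$ gets dents at $+G_{2e-1}$ and $-G_{2e-1}$.
\item An edge $f\ne e$ gets a dent at $+G_{2e}$ if the contact matching $e$ with $f$ with opposite handedness is allowed.
\item An edge $f\ne e$ gets a dent at $-G_{2e}$ if the contact matching $e$ with $f$ with the same handedness is allowed.
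\end{itemize}
Each site is modified at most once. The sites are at least $100$ apart and far from the ends of their edges. Since $M$ is odd, all modifications lie on the unit grid. So $P$ is a polyomino bounded by a simple closed curve. For a copy $A$ of $P$, write $R(A)$ for the scaled bar from which it was made.

\begin{lemma}\label{lem:forward}
If there is a legal tiling on the integer grid, then $P$ and $U$ tile the plane.
\end{lemma}

\begin{proof}
Scale the tiling by $M$ and replace each bar by the corresponding copy of $P$. Each active edge $e$ coincides with an edge $f\ne e$ of a neighboring bar in an allowed contact. By construction, the three bumps of $e$ exactly fill three dents of $f$. So the copies of $P$ do not overlap, and the uncovered region is a disjoint union of dents. Fill each of these with a copy of $U$.
\end{proof}

\subsection{Every tiling comes from a legal tiling}

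Now fix an arbitrary tiling of the plane by congruent copies of $P$ and $U$. Two tiles that share a segment have parallel grids, and any two tiles are joined by a chain of such pairs. So we may assume that every cell of every tile is an axis-parallel unit square.

\begin{lemma}\label{lem:lock}
Every tile congruent to $U$, and every bump of a copy of $P$, coincides with a dent of a copy of $P$.
\end{lemma}

\begin{proof}
Let $C$ be such a tile or bump. Choose coordinates so that its notch is $[0,1]^2$, with cells of $C$ to the left, to the right and below.

Some cell of a tile contains the point $(1/2,1/4)$. This cell does not overlap $C$, so it is $[0,1]\times[z,z+1]$ for some $0\le z\le1/4$. If $z>0$, the enclosed space below it cannot be covered. So the notch is exactly a cell of some tile. This tile is not the one containing $C$, so the cell has only one neighbor in its own tile, namely the cell above it.

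Every cell of $U$ has at least two neighbors. The only cells of $P$ with just one neighbor are the fingers. So the notch of $C$ is a finger, attached from above. Since $U$ is symmetric about the axis through its notch, the dent around this finger is exactly $C$.
\end{proof}

In particular, the tiling contains copies of $P$.

\begin{lemma}\label{lem:backward}
The rectangles $R(A)$, scaled by $1/M$, form a legal tiling.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lock}, every bump and every copy of $U$ lies in some rectangle $R(A)$. So the rectangles cover the plane.

To see that they do not overlap, we first claim that an axis-parallel $6\times6$ square which overlaps $R(A)$ must overlap $A$. Otherwise, its intersection with $R(A)$ is a rectangle covered by dents, and hence contained in a single dent. Dents are far from the corners of $R(A)$, so this intersection has length $6$ along the side containing the dent. But a dent has length only $5$.

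Now suppose that $R(A)$ and $R(A')$ overlap for different tiles $A$ and $A'$. There are two cases.
\begin{itemize}
\item A corner of the intersection is a corner of one of the rectangles, say $R(A')$. Then the $6\times6$ square in that corner of $A'$ overlaps $R(A)$.
\item The two rectangles cross, so that both sides of the intersection have length at least $4M$. Then the $6\times6$ square at the center of the intersection lies in $A'$ and overlaps $R(A)$.
\end{itemize}
In both cases the claim shows that $A$ overlaps $A'$, a contradiction. So the rectangles tile the plane.

It remains to check the contacts. Let $e$ be an active edge of $R(A)$. By Lemma~\ref{lem:lock}, its bump at $+G_{2e-1}$ is a dent on some edge $f$ of another tile $A'$. Then $e$ and $f$ lie on the same line, and their midpoints are at distance at most $2G_{2N}$.

The edge $f$ extends more than $5G_{2N}$ on each side of its midpoint, so the other two bumps of $e$ also lie in $R(A')$, along $f$. Each is a dent of some tile. Since the rectangles do not overlap, they are dents of $A'$, at sites of $f$.

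By \eqref{eq:sites}, the two bumps at $\pm G_{2e-1}$ fill the sites $\pm G_{2e-1}$ of $f$. So $e$ and $f$ have the same midpoint, and they coincide. The third bump fills a dent of $f$. This dent is at $+G_{2e}$ if the bars have opposite handedness, and at $-G_{2e}$ if they have the same handedness. By the construction of $P$, its presence means that the contact between $R(A)$ and $R(A')$ is allowed.

Thus every contact that involves a back or a tip is allowed. All other contacts are between two bellies, and rule 1 allows them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polyomino $P$ can be computed from $\mathcal W$. If $\mathcal W$ tiles $\Z^2$, then $P$ and $U$ tile the plane by Lemmas~\ref{lem:build} and~\ref{lem:forward}. If $P$ and $U$ tile the plane, then $\mathcal W$ tiles $\Z^2$ by Lemmas~\ref{lem:backward} and~\ref{lem:equivalence}. The claim follows from Berger's theorem.
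\end{proof}

\subsection{An aperiodic pair}

\begin{proof}[Proof of Corollary~\ref{cor:aperiodic}]
Choose $\mathcal W$ so that it tiles $\Z^2$ but never with a nonzero period, and construct $P$ as above. Then $P$ and $U$ tile the plane. Suppose that one of their tilings is invariant under a nonzero translation.

The bumps of $P$ identify each active edge and its direction, so the translation also preserves the legal tiling of Lemma~\ref{lem:backward}. It therefore shifts the indices of the blocks by a nonzero vector $\gamma\in\Z^2$. It preserves standard blocks and the offsets between them, so it preserves the labels found in Lemma~\ref{lem:equivalence}.

We obtain a $\gamma$-invariant Wang tiling of the union of all translates of a quadrant by multiples of $\gamma$. This union contains arbitrarily wide strips parallel to $\gamma$. By compactness, $\mathcal W$ has a $\gamma$-invariant tiling of $\Z^2$, a contradiction.
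\end{proof}

\section{Conclusion}

For connected polyominoes under all isometries, only the case of a single tile remains open. Our construction comes close to that case in one sense: the second tile is a fixed shape with nine cells, and by increasing $M$ it can be made to cover an arbitrarily small fraction of the plane. However, we see no way to remove it, since it is what allows a dent to go without a bump.

Two smaller questions also remain. The first is whether two connected polyominoes suffice when reflections are forbidden. The second is whether the fixed tile can have seven or eight cells.

\end{document}
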